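\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u^\ep}
\newcommand{\fe}{f_\ep}
\newcommand{\de}{\delta}
\newcommand{\n}{\nabla}
\newcommand{\om}{\Omega}
\newcommand{\ombar}{\overline{\Omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf THE SINGULAR LIMIT OF THE BIDOMAIN SYSTEM WITH GENERAL INITIAL DATA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bidomain system is a parabolic-elliptic model for the electrical
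activity of the heart. It has no comparison principle. Formal
expansions going back to the 1990s predict that its fronts move by an
anisotropic mean curvature. We prove this for a nearly balanced cubic
nonlinearity, in any dimension and with variable conductivities, when
the Frank diagram is strongly convex and for as long as the limit
interface is smooth. The initial data need not have a transition layer.
We also compute the $\Gamma$-limit of the bidomain energy, without any
convexity assumption.
\end{abstract}

\section{Introduction}

The heart muscle is made of elongated cells arranged in fibres. At each
beat, the voltage across the cell membranes jumps from a resting value
to an excited one. The jump takes place in a thin front which sweeps
through the tissue and triggers the contraction. Current flows both
through the cells and through the space around them. Both media conduct
better along the fibres than across them, but not in the same ratio.

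The {\it bidomain model} \cite{Tu} assigns to each point an
intracellular potential $u_i$ and an extracellular potential $u_e$.
During the excitation phase it reads
\[(BD)\quad\begin{cases}
u_t=\n\cdot(A_i\n u_i)+I(u),\qquad u=u_i-u_e,\\
0=\n\cdot(A_i\n u_i+A_e\n u_e),
\end{cases}\]
where $A_i$, $A_e$ are the conductivity tensors and $I$ is bistable.
For its well-posedness see \cite{CS}, \cite{BoCP}. If $A_e$ is a
constant multiple of $A_i$, then $(BD)$ is a scalar reaction-diffusion
equation. In general, eliminating $u_i$ and $u_e$ leaves a nonlocal
operator of order two, and the maximum principle is lost.

Colli Franzone, Guerri and Rovida \cite{CGR} and Keener \cite{K}
formally derived ``eikonal-curvature'' laws for the front. Bellettini,
Colli Franzone and Paolini \cite{BCP} expressed the law by means of an
anisotropic mean curvature. They proved convergence for a scalar
equation with the same formal limit; for $(BD)$ itself the derivation
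is formal, as it is in \cite{BPP} and \cite{ABP}. On the rigorous side,
Ambrosio, Colli Franzone and Savar\'e \cite{ACS} showed that the
bidomain energy $\Gamma$-converges to a surface energy, whose density
is defined by a minimization problem. Mori and Matano \cite{MM} related
the linear stability of planar fronts to the convexity of the Frank
diagram, and nonlinear stability on a strip is studied in \cite{MMN}.
To our knowledge, the convergence of solutions of $(BD)$ to the
geometric motion has remained open, even for well-prepared data and
constant coefficients in the plane.

We prove this convergence here. With $(u_1,u_2)=(u_i,-u_e)$ and
$(A_1,A_2)=(A_i,A_e)$, the problem is
\[(P^\ep)\quad\begin{cases}
u_t=\n\cdot(A_j\n u_j)+\dfrac1{\ep^2}\fe(u),\quad j=1,2,
&\text{in }\om\times(0,\infty),\\
u=u_1+u_2&\text{in }\om\times(0,\infty),\\
A_1\n u_1\cdot\nu=A_2\n u_2\cdot\nu=0&\text{on }\partial\om\times(0,\infty),\\
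u(x,0)=u_0(x)&\text{in }\om,
\end{cases}\]
with the normalization $\int_\om u_1=0$. Here $\om\subset\R^N$,
$N\geq2$, is a smooth bounded domain with outer normal $\nu$. The
matrices $A_j(x)$ are symmetric, positive definite and smooth on
$\ombar$. For a fixed $\alpha\in\R$,
\[
\fe(u)=(1-u^2)(u+\ep\alpha)=f(u)+\sqrt2\,\ep\alpha\,h(u),\qquad
f(u)=u-u^3,\quad h(u)=\frac{1-u^2}{\sqrt2}.
\]
For $\xi\ne0$ we set
\[
Q(x,\xi)=\Big(\frac1{A_1\xi\cdot\xi}+\frac1{A_2\xi\cdot\xi}\Big)^{-1},
\qquad\phi=\sqrt Q,\qquad
\vt_j(x,\xi)=\frac{Q(x,\xi)}{A_j\xi\cdot\xi},
\]
so that $\vt_1+\vt_2=1$, and we put $Q(x,0)=0$. The set
$\{\phi(x,\cdot)\le1\}$ is the {\it Frank diagram}. We assume that it
is strongly convex:
\begin{equation}\label{convex}
Q_{\xi\xi}(x,\xi)\ \text{ is positive definite for all }x\in\ombar,\ \xi\neq0.
\end{equation}
This is the condition under which the limit problem below is strictly
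parabolic. For instance, if $A_1={\rm diag}(r,1)$ and
$A_2={\rm diag}(1,r)$, it means $1/3<r<3$.

The datum $u_0\in C^\infty(\ombar)$ does not depend on $\ep$. We
suppose that
\begin{equation}\label{data}
u_0<0\ \text{ on }\partial\om,\qquad
\n u_0\ne0\ \text{ on }\Gamma_0:=\{u_0=0\}\neq\emptyset,
\end{equation}
\begin{equation}\label{bord}
A_1\nu\text{ is parallel to }A_2\nu\quad\text{and}\quad
A_1\n u_0\cdot\nu=0\quad\text{on }\partial\om.
\end{equation}
The first part of \eqref{bord} holds when the fibres are tangent to the
boundary, a customary hypothesis (see \cite{BoCP}).

The limit problem is
\[(P^0)\quad\begin{cases}
V_n=\phi(x,n)\big(-\kappa_\phi+\sqrt2\,\alpha\big)&\text{on }\Gamma_t,\\
\Gamma_t\big|_{t=0}=\Gamma_0.
\end{cases}\]
Here $\Gamma_t$ bounds an open set $\om_t^+$, with
$\om_0^+=\{u_0>0\}$; $n$ is its outer normal and $V_n$ its normal
velocity. The anisotropic mean curvature is
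$\kappa_\phi=-\n\cdot[\phi_\xi(x,\n\vr)]$, where $\vr$ is a defining
function of $\Gamma_t$ which is positive in $\om^+_t$. By homogeneity,
it does not depend on the choice of $\vr$. Under \eqref{convex},
$(P^0)$ has a smooth solution for a short time (see \cite{GG}). We fix
any $T>0$ such that a smooth solution with $\om^+_t\subset\subset\om$
exists on $[0,T]$. Let $u^0=1$ in $\om_t^+$ and $u^0=-1$ elsewhere.
Finally, we set $c_0=2\sqrt2/3$ and
\[
E_\ep(u)=\min_{u_1+u_2=u}\int_\om\Big(\frac\ep2\sum_jA_j\n u_j\cdot\n u_j
+\frac{h(u)^2}{2\ep}\Big),\qquad
P_\phi(\Gamma)=\int_\Gamma\phi(x,n)\,d\mathcal H^{N-1},
\]
with $E_\ep=+\infty$ outside $V:=H^1(\om)\cap L^4(\om)$. The norm of
$L^2(\om)$ is written $\|\cdot\|$.

\begin{thm}[Generation and motion of interface]\label{main}
Assume \eqref{convex}--\eqref{bord}. Let $\ue$ solve $(P^\ep)$ and set
$t^\ep=\ep^2|\ln\ep|$. There is a constant $C$ such that, for all small
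$\ep$,
\begin{align}
\big\|1-|\ue(t)|\big\|^2\le C\ep,\quad
\|\ue(t)-u^0(t)\|^2&\le C\ep^{1/36}&&\text{for }t^\ep\le t\le T,\label{main1}\\
\big|E_\ep(\ue(t))-c_0P_\phi(\Gamma_t)\big|&\le C\ep^{1/36}
&&\text{for }2t^\ep\le t\le T.\label{main2}
\end{align}
In particular, for $\eta\in(0,1)$ and $t^\ep\le t\le T$, the layer
$\{|\ue(t)|\le1-\eta\}$ has measure at most $C\ep/\eta^2$.
\end{thm}

\begin{cor}[Convergence]\label{conv}
For each $t\in(0,T]$, $(\ue,\ue_1,\ue_2)$ converges in $L^2(\om)$ to
$(u^0,u_1^0,u^0-u_1^0)$. Here $u^0_1$ is the very weak solution, with
zero mean, of the Neumann problem for
$\n\cdot((A_1+A_2)\n u_1^0)=\n\cdot(A_2\n u^0)$.
\end{cor}

The second theorem applies to solutions which already have a layer. It
does not use \eqref{bord}.

\begin{thm}[Error estimate]\label{error}
Assume \eqref{convex}. There are $\ep_0,C>0$ with the following
property. Let $\ep<\ep_0$, $t_0\in[0,T]$, and let $u$ solve the
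equations of $(P^\ep)$ for $t\ge t_0$, with
\[
\gamma:=\|u(t_0)-u^0(t_0)\|^2+\big(E_\ep(u(t_0))-c_0P_\phi(\Gamma_{t_0})\big)_+\le1.
\]
Then, for $t_0\le t\le T$,
\[
\|u(t)-u^0(t)\|^2+\big|E_\ep(u(t))-c_0P_\phi(\Gamma_t)\big|\le C(\gamma+\ep)^{1/2}.
\]
\end{thm}

The same tools give an explicit formula for the surface tension of
\cite{ACS}, which we have not found in the literature. Let $\phi^{**}$
be the convex envelope of $\phi$ with respect to $\xi$.

\begin{thm}[Surface tension]\label{gamma}
Assume neither \eqref{convex} nor \eqref{bord}. Then $E_\ep$
$\Gamma$-converges in $L^1(\om)$ to the functional equal to
\[
c_0\int_{\om\cap\partial^*\{u=1\}}\phi^{**}(x,n)\,d\mathcal H^{N-1}
\]
on $BV(\om;\{-1,1\})$, and to $+\infty$ elsewhere.
\end{thm}

Our starting point is Alfaro's analysis \cite{A} of another
parabolic-elliptic system, which models chemotaxis with growth; see
also \cite{AHM} and the earlier works \cite{MS}, \cite{C}. There the
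solution is followed by barriers made from the flow of the reaction
term, up to the precise time at which the layer has thickness $O(\ep)$.
Barriers made from the standing wave are then fitted to these. The
scheme extends to scalar anisotropic equations \cite{AGHMS}, \cite{FP},
but barriers cannot be applied to $(P^\ep)$ itself. We apply the scheme
to the profile across the layer, for which the bidomain operator is
local, and transfer the result to $\ue$ by an $L^2$ estimate. That
estimate loses a factor $e^{t/\ep^2}$. We can afford the loss because
the thickness and the generation time given by the scheme are sharp.

For later times we use the relative energy method of Fischer, Laux and
Simon \cite{FLS}; see \cite{LSU} and \cite{KL} for anisotropic and
volume-preserving versions. The method rests on a pointwise inequality
of Modica--Mortola type, which is false for the bidomain energy. We
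restore it by adding a null Lagrangian, supplied by a theorem of
Terpstra \cite{Te}.

Our estimates are integral ones, whereas those of \cite{A} are
pointwise, and we do not expect the exponents $1/36$ and $1/2$ to be
optimal. We do not treat the motion past singularities, the motion for
nonconvex Frank diagrams, or strongly unbalanced nonlinearities.

Section \ref{s:prel} contains the formal derivation of $(P^0)$ and the
estimates which replace the comparison principle. The generation of
interface is proved in Section \ref{s:gen}, and its motion is studied
in Section \ref{s:mot}. In Section \ref{s:proof} we join the two stages
and prove the results above. Throughout, $\ep$ is small and $c,C$ are
positive constants independent of $\ep$.

\section{Some preliminaries}\label{s:prel}

\subsection{Formal derivation}

Let $\vr$ be a defining function of $\Gamma_t$ with $Q(x,\n\vr)=1$ on
$\Gamma_t$. Suppose that $u_j\approx U_j(\vr/\ep)$ near $\Gamma_t$, and
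put $U=U_1+U_2$. The terms of order $\ep^{-2}$ give
$(A_j\n\vr\cdot\n\vr)U_j''+f(U)=0$. Hence $U''+f(U)=0$, so that $U$ is
the standing wave
\[
U_0(z)=\tanh(z/\sqrt2),\qquad U_0'=h(U_0),\qquad\int_\R U_0'^2=c_0,
\]
and $U_j'=\vt_j(x,\n\vr)U_0'$. Now $(P^\ep)$ is the gradient flow, for
the metric $\ep\|\cdot\|^2$, of
\[
J_\ep(u)=E_\ep(u)-\sqrt2\,\alpha\int_\om\psi(u),\qquad\psi(u)=\int_0^uh.
\]
On the above profiles, $J_\ep$ is close to
$c_0(P_\phi(\Gamma_t)-\sqrt2\alpha|\om_t^+|)$ plus a constant, and
$\ep\|u_t\|^2$ is close to $c_0\int_{\Gamma_t}V_n^2/\phi$. The
corresponding gradient flow is $(P^0)$. The only part of this heuristic
that we use is the following lemma.

\begin{lem}\label{profile}
Let $v,\ell,k\in C^\infty(\ombar)$. Assume that $0$ is a regular value
of $v$ and of $v|_{\partial\om}$, that $k>0$, and that $k=Q(x,\n v)$
near $\{v=0\}$. Then $\bar u=U_0\big(v/(\ep\sqrt k)+\ell\big)$ satisfies
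\[
E_\ep(\bar u)\le c_0P_\phi(\{v=0\})+C\ep,\qquad\|\bar u-\sgn v\|^2\le C\ep.
\]
\end{lem}

\begin{proof}
Put $\vr=v/\sqrt k+\ep\ell$. Take smooth $\theta_1,\theta_2$ with sum
$1$ and equal to $\vt_j(x,\n v)$ near $\{v=0\}$. Then
$\sum_j\theta_j^2A_j\n\vr\cdot\n\vr=1+O(|\vr|+\ep)$. The splitting
$\bar u=\theta_1\bar u+\theta_2\bar u$ therefore gives
\[
E_\ep(\bar u)\le\int_\om\Big[\frac1\ep U_0'(\vr/\ep)^2(1+C|\vr|+C\ep)
+CU_0'(\vr/\ep)+C\ep\Big].
\]
For small $|s|$ we have
$\int_{\{\vr=s\}}|\n\vr|^{-1}=P_\phi(\{v=0\})+O(|s|+\ep)$. Both
estimates follow from the coarea formula and the exponential decay of
$U_0'$ and $1-|U_0|$.
\end{proof}

\subsection{A substitute for the comparison principle}

For $u\in H^1(\om)$, the minimizing pair $(u_1,u_2)$ in $E_\ep$ depends
linearly on $u$. It is characterized by
\begin{equation}\label{EL}
\int_\om A_1\n u_1\cdot\n y=\int_\om A_2\n u_2\cdot\n y=:\mathfrak a(u,y)
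\qquad\text{for all }y\in H^1(\om).
\end{equation}
The form $\mathfrak a$ is symmetric and $\mathfrak a(u,u)$ is
comparable to $\|\n u\|^2$. Let $\Lambda\geq0$ be the associated
operator. The weak form of $(P^\ep)$ is
\begin{equation}\label{weak}
\int_\om u_ty+\mathfrak a(u,y)=\frac1{\ep^2}\int_\om\fe(u)y
\qquad\text{for all }y\in V.
\end{equation}
We have $\fe'\le\mu_\ep:=1+\ep^2\alpha^2/6$, so that
$J_\ep+\frac{\mu_\ep}{2\ep}\|\cdot\|^2$ is convex and lower
semicontinuous on $L^2(\om)$. By \cite[Chapter III]{B}, each datum in
$V$ gives a unique solution $u\in H^1(0,T;L^2)\cap L^\infty(0,T;V)$.
The function $J_\ep(u(t))$ is absolutely continuous and, for almost all
$t$ and all $v\in V$,
\begin{equation}\label{evi}
\frac d{dt}J_\ep(u)=-\ep\|u_t\|^2,\qquad
J_\ep(u)-J_\ep(v)\le-\frac\ep2\frac d{dt}\|u-v\|^2+\frac{\mu_\ep}{2\ep}\|u-v\|^2.
\end{equation}
Taking $y=u$ in \eqref{weak} and using $u\fe(u)\le C-u^2$, we also get
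\begin{equation}\label{L2}
\|u(t)\|\le\max(\|u(t_0)\|,C)\qquad\text{for }t\ge t_0.
\end{equation}

In the next lemma, functions are written in the fast time
$\tau=t/\ep^2$.

\begin{lem}\label{stab}
Let $w$ be smooth, with $w(\tau)$ in the domain of $\Lambda$, and set
$\cR[w]=w_\tau+\ep^2\Lambda w-\fe(w)$. For
$0\le\tau'\le\tau\le2|\ln\ep|$,
\[
\|(\ue-w)(\tau)\|\le2e^{\tau-\tau'}\|(\ue-w)(\tau')\|
+2\int_{\tau'}^\tau e^{\tau-r}\|\cR[w](r)\|\,dr.
\]
\end{lem}

\begin{proof}
With $y=\ue-w$, \eqref{weak} gives
$\frac12\frac d{d\tau}\|y\|^2\le\mu_\ep\|y\|^2+\|\cR[w]\|\,\|y\|$. We
apply Gronwall's lemma and note that $e^{(\mu_\ep-1)\tau}\le2$.
\end{proof}

Under \eqref{bord}, the conormal boundary conditions for $A_1$, $A_2$
and $A_1+A_2$ coincide. Let $\cD$ be the space of functions in
$H^2(\om)$ which satisfy them.

\begin{lem}\label{ell}
Assume \eqref{bord}. If $w_1,w_2\in\cD$, then $w=w_1+w_2$ lies in the
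domain of $\Lambda$ and, for every $g\in L^2(\om)$,
\[
\|\Lambda w+g\|\le C\sum_j\|\n\cdot(A_j\n w_j)-g\|.
\]
\end{lem}

\begin{proof}
The function $g_0=\n\cdot(A_2\n w_2)-\n\cdot(A_1\n w_1)$ has zero mean.
So there is $y\in\cD$ with $\n\cdot((A_1+A_2)\n y)=g_0$ and
$\|y\|_{H^2}\le C\|g_0\|$. The pair $(w_1+y,w_2-y)$ satisfies
\eqref{EL}. Hence $\Lambda w=-\n\cdot(A_1\n(w_1+y))$, and the estimate
follows.
\end{proof}

We close with some elementary inequalities. Let $\bar\psi=\psi$ on
$[-1,1]$ and $\bar\psi(u)=\psi(\pm1)=\pm c_0/2$ for $\pm u\ge1$. Since
$\psi$ is odd and $\psi(1)-\psi(u)=(1-u)^2(2+u)/(3\sqrt2)$, we have,
for $u\in\R$ and $\iota=\pm1$,
\begin{equation}\label{elem}
\begin{gathered}
|\psi(u)-\bar\psi(u)|\le Ch(u)^2,\\
c|\bar\psi(u)-\psi(\iota)|\le|u-\iota|^2\le C|\bar\psi(u)-\psi(\iota)|+Ch(u)^2.
\end{gathered}
\end{equation}

\section{Generation of interface}\label{s:gen}

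We show that a layer of thickness $O(\ep)$ is present at time $t^\ep$,
and that it has the energy of the standing wave shortly afterwards.
Convexity plays no role in this section.

\begin{thm}\label{gen}
Assume \eqref{data} and \eqref{bord}, and let
$t_0^\ep=\frac{19}{18}t^\ep+\ep^2$. Then
\begin{gather}
\|\ue(t)-\sgn u_0\|^2\le C\ep\qquad\text{for }t^\ep\le t\le t_0^\ep,\label{gen1}\\
E_\ep(\ue(t_0^\ep))\le c_0P_\phi(\Gamma_0)+C\ep^{1/18}.\label{gen2}
\end{gather}
\end{thm}

We fix $\eta_0>0$ such that $\{|u_0|\le\eta_0\}$ is a compact subset of
$\om$ on which $\n u_0\ne0$. We shall use the function
\[
H(v)=\frac v{\sqrt{1+v^2}},\qquad\text{for which}\qquad
vH'=f(H),\quad H''=-\frac{3v}{1+v^2}H'.
\]

\subsection{The bistable ordinary differential equation}

Let $Y(\tau,\xi)$ solve $Y_\tau=\fe(Y)$, $Y(0,\xi)=\xi$. The bound on
$Y_{\xi\xi}/Y_\xi$ below is the one on which the generation stage of
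\cite{A} is based.

\begin{lem}\label{ode}
For $|\xi|\le\|u_0\|_\infty$ and $0\le\tau\le|\ln\ep|$,
\begin{gather}
0<Y_\xi\le2e^\tau,\qquad|Y_{\xi\xi}|\le C(e^\tau-1)Y_\xi,\qquad
Y_\xi\le C\ \text{ if }|\xi|\ge\eta_0,\label{Y1}\\
\big|Y-H\big(e^\tau(\xi+\ep\alpha)\big)\big|\le C(\ep|\ln\ep|+e^{-2\tau})
\qquad\text{if }\tau\ge1.\label{Y2}
\end{gather}
\end{lem}

\begin{proof}
The function $Y$ is bounded, and
\[
Y_\xi=\exp\int_0^\tau\fe'(Y),\qquad Y_{\xi\xi}=Y_\xi\int_0^\tau\fe''(Y)Y_\xi.
\]
If $|\xi|\ge\eta_0$, then after a bounded time $|Y|\ge3/4$, and there
$\fe'<0$. This proves \eqref{Y1}.

Next, $\tilde Y=(Y+\ep\alpha)/(1+\ep\alpha Y)=Y+O(\ep)$ satisfies
$\tilde Y_\tau=(1+\ep\alpha Y)f(\tilde Y)$. After a change of time this
equation is integrated explicitly:
\[
\tilde Y=\frac{H\big(\tilde\xi\sqrt{e^{2\tilde\tau}-1}\big)}{\sqrt{1-e^{-2\tilde\tau}}},
\qquad\tilde\tau=\tau(1+O(\ep)),\qquad
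\tilde\xi=\frac{\xi+\ep\alpha}{1+\ep\alpha\xi}.
\]
Since $|H(\lambda v)-H(v)|\le|\ln\lambda|$ for $\lambda>0$, we obtain
\eqref{Y2}.
\end{proof}

\begin{cor}\label{stage1}
For $0\le\tau\le|\ln\ep|$ we have
$\|\ue(\ep^2\tau)-Y(\tau,u_0)\|\le C\ep^2e^{3\tau/2}$.
\end{cor}

\begin{proof}
By \eqref{Y1} and the coarea formula,
\[
\|Y_\xi(\tau,u_0)\|^2\le C+Ce^\tau\int_{-\eta_0}^{\eta_0}Y_\xi\,d\xi\le Ce^\tau.
\]
The function $w=Y(\tau,u_0)$ belongs to $\cD$. Lemma \ref{ell} with
$w_2=g=0$, together with \eqref{Y1}, gives
$\|\cR[w]\|=\ep^2\|\Lambda w\|\le C\ep^2e^{3\tau/2}$. We conclude by
Lemma \ref{stab}.
\end{proof}

\subsection{Construction of sub- and super-solutions}

Shortly before $t^\ep$, diffusion across the layer becomes significant.
For small $\de>0$, and for $k$ in a compact subset of $(0,\infty)$, let
$U(s,z;k)$ be the bounded solution of
\[
U_s=kU_{zz}+f(U)\quad\text{for }s>0,\ z\in\R,\qquad U(0,z;k)=H(\de z).
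\]

\begin{lem}\label{oneD}
With $C$ independent of $\de$ and $k$, we have, for $\sigma\ge0$ and
$s\geq0$,
\begin{gather}
\big|U(|\ln\de|+\sigma,z;k)-U_0(z/\sqrt k)\big|\le\frac{Ce^{-\sigma/2}}{1+|z|},\label{U1}\\
|U_z|+|U_{zz}|+|U_k|+|U_{kz}|+|U_{kk}|\le Ce^{2s},\qquad
|zU_{zz}|\le C/\de.\label{U2}
\end{gather}
\end{lem}

\begin{proof}
Since $U$ is odd in $z$, we work on the half-line $y=z/\sqrt k\geq0$,
with a Dirichlet condition at $0$. Let $Lw=w_s-w_{yy}-f(w)$. The
stationary solution $U_0(y)=H(\sinh(y/\sqrt2))$ lies above $U$ at
$s=0$, so $U\le U_0(y)$ for all $s$.

The first sub-solution is a modification of the flow of $f$:
\[
w^-=H(b(s)y),\qquad b'=b(1-3b^2),\quad b(0)=\de\sqrt k.
\]
With $v=by$ we find
\[
Lw^-=vH'(v)\Big[\frac{b'}b+\frac{3b^2}{1+v^2}-1\Big]\le0.
\]
Hence $U\ge w^-$, and in particular
\begin{equation}\label{tail}
0\le1-U\le(1+b^2y^2)^{-1}.
\end{equation}
From $b^{-2}=3+(b(0)^{-2}-3)e^{-2s}$ we see that $b$ increases, and
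that $b\ge b_0$ for $s\ge|\ln\de|$, with $b_0\in(0,1)$ independent of
$\de$ and $k$.

The second sub-solution is a modification of the standing wave:
\[
u^-=a(s)U_0(a(s)y),\qquad a'=\tfrac12a(1-a^2),\quad a(|\ln\de|)=b_0/2.
\]
With $v=ay$ we find $Lu^-=a'\big(vU_0'(v)-U_0(v)\big)\le0$, because
$U_0$ is concave on $[0,\infty)$. At $s=|\ln\de|$ it fits under the
first one:
\[
u^-\le\min(a,a^2y)\le2^{-1/2}\min(1,b_0y)\le w^-.
\]
Thus, at $s=|\ln\de|+\sigma$,
\[
0\le U_0(y)-U\le U_0(y)-u^-\le2(1-a)\le Ce^{-\sigma}.
\]
The geometric mean of this bound and \eqref{tail} gives \eqref{U1}.

By parabolic regularity, each $z$-derivative of $U$ is bounded
uniformly in $s$, $\de$ and $k$. The function $U_k$ vanishes at $s=0$
and solves
\[
(U_k)_s=k(U_k)_{zz}+f'(U)U_k+U_{zz},
\]
with $f'\le1$. We differentiate this equation and apply the maximum
principle repeatedly. This gives
$|\partial_z^lU_k|\le C(1+s)^le^s$ for $l=0,1,2$, and then
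$|U_{kk}|\le Ce^{2s}$. Finally, for $z>0$, \eqref{tail} gives
$|1-U|\le(\de z)^{-2}$ on $[z,\infty)$. We apply the interpolation
inequality $\|g''\|_\infty^2\le C\|g\|_\infty\|g^{(4)}\|_\infty$ to
$g=1-U$ on this half-line, and obtain the last estimate.
\end{proof}

\subsection{Proof of Theorem \ref{gen}}

Choose smooth functions $k>0$, $\theta_1$ and $\theta_2=1-\theta_1$ on
$\ombar$, constant near $\partial\om$, such that $k=Q(x,\n u_0)$ and
$\theta_j=\vt_j(x,\n u_0)$ on $\{|u_0|\le\eta_0\}$. We set
\[
\de=\ep^{1/6},\qquad s=\frac t{\ep^2}-\ln\frac\de\ep,\qquad
z=\frac{u_0(x)}\ep+\alpha,\qquad w=U(s,z;k(x)).
\]
We consider $0\le s\le\frac43|\ln\de|+1$. This interval ends at
$t=t_0^\ep$, and on it $e^s\le C\ep^{-2/9}$.

At $s=0$, Corollary \ref{stage1} and \eqref{Y2} give
\[
\|\ue-w\|\le C\big(\de^{3/2}\ep^{1/2}+\ep|\ln\ep|+\ep^2\de^{-2}\big)\le C\ep^{3/4}.
\]
The functions $w_j=\theta_jw$ belong to $\cD$ and, by \eqref{U2},
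\[
\ep^2\n\cdot(A_j\n w_j)=\theta_j(A_j\n u_0\cdot\n u_0)U_{zz}+O(\ep e^{2s}).
\]
Where $|u_0|\le\eta_0$, the coefficient of $U_{zz}$ equals $k$ for both
values of $j$. Elsewhere $|z|\ge c/\ep$, so that
$|U_{zz}|\le C\ep/\de$. Lemma \ref{ell} with $g=\ep^{-2}kU_{zz}$ thus
yields $\|\cR[w]\|\le C\ep(e^{2s}+\de^{-1})$. By Lemma \ref{stab},
\[
\|\ue-w\|\le Ce^s\big(\ep^{3/4}+\ep e^s+\ep/\de\big)\le Ce^s\ep^{3/4}\le C\ep^{19/36}.
\]

Let $\bar u=U_0(z/\sqrt k)$. We combine the last estimate with
\eqref{U1} and with $\int_\om(1+|z|)^{-2}dx\le C\ep$. The result is
\begin{equation}\label{close}
\|\ue(t^\ep+\ep^2\sigma)-\bar u\|^2\le C\ep e^{-\sigma}
\qquad\text{for }0\le\sigma\le\tfrac1{18}|\ln\ep|+1.
\end{equation}
Lemma \ref{profile} applies to $\bar u$, with $v=u_0$ and
$\ell=\alpha/\sqrt k$, and \eqref{gen1} follows.

On $[t_0^\ep-\ep^2,t_0^\ep]$, \eqref{close} gives
$\|\ue-\bar u\|^2\le C\ep^{19/18}$. We integrate the inequality in
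\eqref{evi} over this interval, with $v=\bar u$. Since $J_\ep(\ue)$ is
nonincreasing,
\[
J_\ep(\ue(t_0^\ep))\le J_\ep(\bar u)+C\ep^{1/18}.
\]
By \eqref{elem}, both $v=\bar u$ and $v=\ue(t_0^\ep)$ satisfy
$\int_\om|\psi(v)-\psi(\sgn u_0)|\le C\ep(1+E_\ep(v))$. Hence
\eqref{gen2} follows from Lemma \ref{profile}.\qed

\section{Motion of interface}\label{s:mot}

In this section we assume \eqref{convex}, and $u$ is a solution as in
Theorem \ref{error}. By \eqref{L2}, $\|u(t)\|\le C$. We write
$\Gamma=\bigcup_{0\le t\le T}\Gamma_t\times\{t\}$.

\subsection{Construction of the relative energy}

\noindent{\bf A pointwise inequality.} For $p_1,p_2\in\R^N$ and
$\omega\in\R$, let
\[
p=p_1+p_2,\qquad e=\frac12\sum_jA_j(x)p_j\cdot p_j+\frac12\omega^2.
\]
Under an integral sign, functions of $(p_1,p_2,\omega)$ are always
evaluated at
\begin{equation}\label{subst}
p_j=\sqrt\ep\,\n u_j,\qquad\omega=h(u)/\sqrt\ep.
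\end{equation}
Thus $E_\ep(u)=\int_\om e$ and $\omega p=\n\psi(u)$.

\begin{lem}\label{alg}
There are $c>0$ and antisymmetric matrices $S_0(x,m)$, smooth on
$\{x\in\ombar,\ \phi(x,m)=1\}$, such that, for all $p_1,p_2,\omega$,
\[
e-\omega\,\phi_\xi(x,m)\cdot p+S_0(x,m)p_1\cdot p_2
\ge c\sum_j|p_j-\vt_j(x,m)\omega m|^2.
\]
\end{lem}

The proof is given in subsection \ref{ss:alg}. It also shows that $S_0$
cannot in general be omitted.

\medskip\noindent{\bf A modified distance function.} Let $d$ be the
signed distance to $\Gamma_t$, positive in $\om_t^+$. We fix
$\vr\in C^\infty(\ombar\times[0,T])$ which equals $d/\phi(x,\n d)$ near
$\Gamma$, vanishes only on $\Gamma$, and has the sign of $u^0$. Then
$\phi(x,\n\vr)=1$ on $\Gamma$. Choose $\vr_0>0$ such that
$\mathcal U=\{|\vr|\le\vr_0\}$ stays away from $\partial\om$ and
$\n\vr\ne0$ on $\mathcal U$. On $\mathcal U$ we set
\[
m=\frac{\n\vr}{\phi(x,\n\vr)},\qquad\theta_j=\vt_j(x,m),\qquad
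B=-\frac{\vr_t\n\vr}{|\n\vr|^2}.
\]
We extend $\theta_j$ and $B$ smoothly, with $\theta_1+\theta_2=1$
everywhere, and with $\theta_j$ constant and $B=0$ near $\partial\om$.
A dot stands for $\partial_t+B\cdot\n$, and $(DB)_{kl}=\partial_lB_k$.
On $\mathcal U$,
\begin{equation}\label{transp}
\dot\vr=0,\qquad(\partial_t+B\cdot\n)\n\vr=-DB^T\n\vr.
\end{equation}

\medskip\noindent{\bf Construction.} Let $\chi$ be a smooth function of
$\vr$, supported in $\{|\vr|<\vr_0\}$, with $\chi=1$ on $\Gamma$ and
$0\le\chi\le1-c\vr^2$. We put
\[
\zeta=\chi\,\phi_\xi(x,m),\qquad S=\chi\,S_0(x,m),\qquad
\beta=\n\cdot\zeta+\sqrt2\,\alpha.
\]
On $\Gamma$ we have $\n\cdot\zeta=-\kappa_\phi$ and
$\vr_t=V_n/\phi(x,n)$. So $(P^0)$ says that $\vr_t=\beta$ on $\Gamma$,
whence
\begin{equation}\label{law}
|B\cdot\n\vr+\beta|\le C|\vr|\qquad\text{on }\ombar\times[0,T].
\end{equation}
We define three quadratic forms in $(p_1,p_2,\omega)$:
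\[
F=e-\omega\,\zeta\cdot p,\qquad G=F+Sp_1\cdot p_2,\qquad
\Theta=|r_1|^2+|r_2|^2+\vr^2\omega^2,
\]
where $r_j=p_j-\theta_j\omega\n\vr$. As in \cite{FLS}, the relative
energy and the bulk error are
\[
\cE(t)=\int_\om F=E_\ep(u)+\int_\om\psi(u)\n\cdot\zeta,\qquad
\cF(t)=\int_\om|\vr|\,|\bar\psi(u)-\psi(u^0)|.
\]

\begin{lem}\label{gronwall}
There is a constant $K$ such that, on $[t_0,T]$,
\begin{gather}
\cE+K\ep\ge c\int_\om\Theta+\ep,\label{coer}\\
\frac d{dt}(\cE+\cF)\le C(\cE+K\ep+\cF)\quad\text{almost everywhere}.\label{diffineq}
\end{gather}
\end{lem}

\subsection{Proof of Lemma \ref{gronwall}}

\noindent{\bf Terms of lower order.} Let $g$ be a smooth vector field
vanishing near $\partial\om$. We have
$p_j=\theta_jp+r_j-\theta_j(r_1+r_2)$ and
$\sqrt\ep\,up=\frac\ep2\n u^2$. We integrate this last term by parts
and use $\|u\|\le C$, to get
\begin{equation}\label{low0}
\Big|\sqrt\ep\int_\om u\,g\cdot p_j\Big|\le CR,\qquad
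R:=\ep+\Big(\ep\int_\om\Theta\Big)^{1/2}.
\end{equation}
Now let $\Sigma$ be a smooth antisymmetric matrix field and $\lambda$ a
smooth function, both vanishing near $\partial\om$. By antisymmetry and
an integration by parts,
\begin{equation}\label{null}
\int_\om\Sigma p_1\cdot p_2=\ep\int_\om\Sigma\n u_1\cdot\n u
=-\sqrt\ep\int_\om u\sum_{k,l}(\partial_k\Sigma_{kl})(p_1)_l.
\end{equation}
By \eqref{EL} with $y=\lambda u$,
\[
\int_\om\lambda\,p\cdot(A_1p_1-A_2p_2)=-\sqrt\ep\int_\om u\,\n\lambda\cdot(A_1p_1-A_2p_2).
\]
Hence \eqref{low0} gives
\begin{equation}\label{low}
\Big|\int_\om\Sigma p_1\cdot p_2\Big|
+\Big|\int_\om\lambda\,p\cdot(A_1p_1-A_2p_2)\Big|\le CR.
\end{equation}

\medskip\noindent{\bf Proof of \eqref{coer}.} The form $G$ equals
$\chi$ times the left-hand side in Lemma \ref{alg}, plus $(1-\chi)e$.
Where $\chi\le1/2$, this gives $G\ge e/2\ge c\Theta$. Where
$\chi\ge1/2$, it gives
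\[
G\ge c\sum_j|p_j-\theta_j\omega m|^2+c\vr^2\omega^2,
\]
and there $|m-\n\vr|\le C|\vr|$. So $G\ge c\Theta$ everywhere. By
\eqref{low}, $c\int_\om\Theta\le\cE+CR$, and Young's inequality yields
\eqref{coer}.

\medskip\noindent{\bf Computation of $d\cE/dt$.} By \eqref{weak}, the
derivative of $E_\ep$ at $u$ is
$M=-\ep u_t+\sqrt2\alpha h(u)\in L^2(\om)$. Since $h(u)$ is bounded in
$L^2(\om)$, the chain rule applies to $\psi(u)$. By \eqref{evi}, $\cE$
is absolutely continuous and
\[
\frac{d\cE}{dt}=\int_\om\big(M+h(u)\n\cdot\zeta\big)u_t-\int_\om\zeta_t\cdot\n\psi(u)=I_1+I_2,
\]
where
\begin{align*}
I_1&=\int_\om\big(M+h(u)\n\cdot\zeta\big)\dot u,\\
I_2&=-\int_\om M\,B\cdot\n u-\int_\om\big(\zeta_t+(\n\cdot\zeta)B\big)\cdot\n\psi(u).
\end{align*}

\medskip\noindent{\bf The term $I_1$.} We have
\[
M+h(u)\n\cdot\zeta=-\ep\dot u+\sqrt\ep\,(B\cdot p+\beta\omega),
\]
and $B\cdot p+\beta\omega=B\cdot(r_1+r_2)+(B\cdot\n\vr+\beta)\omega$.
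By \eqref{law},
\begin{equation}\label{I1}
I_1\le-\frac\ep2\|\dot u\|^2+C\int_\om\Theta.
\end{equation}

\medskip\noindent{\bf The term $I_2$.} We introduce the operator
\[
X_0=\partial_t+B\cdot\n_x-\sum_j(DB^Tp_j)\cdot\n_{p_j},
\]
which acts on functions of the independent variables
$(x,t,p_1,p_2,\omega)$. We first claim that
\begin{equation}\label{inner}
-\int_\om M\,B\cdot\n u=\int_\om(X_0e+e\,\n\cdot B).
\end{equation}
Let $v_s(x)=u(x+sB(x))$, and let $\tilde E(s)$ be the energy of its
splitting into the functions $u_j(x+sB(x))$. A change of variables
shows that $\tilde E$ is smooth, and that $-\tilde E'(0)$ is the
right-hand side of \eqref{inner}. Since
$E_\ep+\frac1{2\ep}\|\cdot\|^2$ is convex,
\[
\tilde E(s)\ge E_\ep(v_s)\ge\tilde E(0)+\int_\om M(v_s-u)-\frac1{2\ep}\|v_s-u\|^2.
\]
Moreover $(v_s-u)/s\to B\cdot\n u$ in $L^2(\om)$. Letting $s\to0$ from
both sides proves \eqref{inner}.

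The vector field
\[
(\n\cdot\zeta)B+DB\,\zeta-(\n\cdot B)\zeta-(B\cdot\n)\zeta
\]
has components $\sum_l\partial_l(B_k\zeta_l-\zeta_kB_l)$. It is thus
divergence free with compact support, and its product with $\n\psi(u)$
has zero integral. Since
$X_0(\omega\zeta\cdot p)=\omega(\dot\zeta-DB\,\zeta)\cdot p$, we deduce
that
\[
I_2=\int_\om(X_0F+F\,\n\cdot B).
\]

The proportions $\theta_j$ change along the motion. To take this into
account we set
\[
\lambda=\dot\theta_1,\qquad X=X_0+\lambda\,p\cdot(\n_{p_1}-\n_{p_2}).
\]
The operator $X-X_0$ annihilates $\omega\zeta\cdot p$ and
$Sp_1\cdot p_2$. Therefore
\begin{equation}\label{split}
X_0F+F\,\n\cdot B=XG+G\,\n\cdot B-\Sigma p_1\cdot p_2-\lambda\,p\cdot(A_1p_1-A_2p_2),
\end{equation}
where $\Sigma=\dot S+(\n\cdot B)S-S\,DB^T-DB\,S$ is antisymmetric. We
claim that
\begin{equation}\label{XG}
|XG|+|G|\le C\Theta.
\end{equation}
Outside $\mathcal U$ this is clear, because $\Theta$ is uniformly
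positive definite there. On $\mathcal U$ we use the variables
$r=(r_1,r_2)$ and $\omega$, and write
\[
G=g_2(r,r)+\omega\,g_1\cdot r+\omega^2g_0,
\]
with coefficients smooth in $(x,t)$. On $\Gamma$,
$g_0=\frac12Q(x,\n\vr)+\frac12-\phi(x,\n\vr)=0$. Since $G\ge0$
everywhere, $g_1$ and $\n g_0$ also vanish on $\Gamma$. So $g_1/\vr$
and $g_0/\vr^2$ are smooth. In other words, $G$ is a quadratic form in
$(r_1,r_2,\vr\omega)$ with smooth coefficients. By \eqref{transp},
\[
X(\vr\omega)=0,\qquad Xr_j=-DB^Tr_j+\dot\theta_j(r_1+r_2),
\]
and \eqref{XG} follows. From \eqref{split}, \eqref{XG} and \eqref{low}
we obtain
\begin{equation}\label{I2}
I_2\le C\int_\om\Theta+C\ep.
\end{equation}

\medskip\noindent{\bf Completion of the proof.} The integrand of $\cF$
is $\Phi=\psi(1)|\vr|-\vr\bar\psi(u)$. It satisfies
$\dot\Phi=(\dot\vr/\vr)\Phi-\vr\bar\psi'(u)\dot u$, and $\dot\vr/\vr$
is bounded by \eqref{transp}. Since $|\bar\psi'|\le|h|$,
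\[
\frac{d\cF}{dt}=\int_\om(\dot\Phi+\Phi\,\n\cdot B)
\le C\cF+\frac\ep2\|\dot u\|^2+\frac12\int_\om\Theta.
\]
We add \eqref{I1} and \eqref{I2} and use \eqref{coer}. This gives
\eqref{diffineq}.\qed

\subsection{Proof of Lemma \ref{alg}}\label{ss:alg}

We need the following result of Terpstra \cite{Te}, for which we
include a short proof.

\begin{lem}\label{terp}
Let $q$ be a quadratic form on $\R^N\times\R^N$ such that
$q(a_1\xi,a_2\xi)\ge0$ for all $a_1,a_2\in\R$ and $\xi\in\R^N$. Then
there is an antisymmetric matrix $S$ such that the form
$q_S:=q+2Sp_1\cdot p_2$ is nonnegative.
\end{lem}

\begin{proof}
We identify quadratic forms with symmetric $2N\times2N$ matrices. The
sums of a nonnegative form and a form $Sp_1\cdot p_2$, with $S$
antisymmetric, make up a convex cone. It is closed, because forms of
the second kind have zero trace.

If $q$ is not in this cone, separation gives a symmetric matrix
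$Z\ge0$ with ${\rm tr}(qZ)<0$, whose off-diagonal block $Z_{12}$ is
symmetric. Adding a small multiple of the identity, we may assume
$Z>0$. By simultaneous diagonalization,
$Z_{11}=\sum_l\xi_l\otimes\xi_l$ and
$Z_{12}=\sum_ly_l\,\xi_l\otimes\xi_l$ for a basis $(\xi_l)$ and real
numbers $y_l$. Put $P_l=(\xi_l,y_l\xi_l)$. The only nonzero block of
$Z-\sum_lP_l\otimes P_l$ is the Schur complement
$Z_{22}-Z_{12}Z_{11}^{-1}Z_{12}>0$. So $Z$ is a sum of matrices
$P\otimes P$ with $P$ of the form $(a_1\xi,a_2\xi)$. Then
${\rm tr}(qZ)\ge0$, a contradiction.
\end{proof}

Fix $(x,m)$ with $\phi(x,m)=1$. We omit $x$ and write
$\theta_j=\vt_j(m)$, $\zeta=\phi_\xi(m)$. Differentiating $Q$ gives
$\zeta=\sum_j\theta_j^2A_jm$, and $\zeta\cdot m=1$. Let
\[
q=\sum_jA_jp_j\cdot p_j-(\zeta\cdot p)^2,\qquad
\pi_j=p_j-\theta_j(\zeta\cdot p)m,\qquad P_0=(\theta_1m,\theta_2m).
\]
Thus $\pi=(\pi_1,\pi_2)$ is the projection of $(p_1,p_2)$ along $P_0$
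onto the hyperplane $\{\zeta\cdot p=0\}$.

Take $p_j=a_j\xi$ with $\xi\ne0$, and put $a=a_1+a_2$,
$s=\zeta\cdot\xi$. The function $Q$ is even, of class $C^1$ and, by
\eqref{convex}, uniformly convex. Since $Q(sm)=s^2$ and
$Q_\xi(sm)=2s\zeta$, we have $Q(\xi)\ge s^2+c|\xi-sm|^2$. Hence
\begin{align*}
q&=a^2\big(Q(\xi)-s^2\big)+\sum_j\big(a_j-a\vt_j(\xi)\big)^2A_j\xi\cdot\xi\\
&\ge ca^2|\xi-sm|^2+c\sum_j\big(a_j-a\vt_j(\xi)\big)^2|\xi|^2.
\end{align*}
On the other hand,
\[
\pi_j=\big(a_j-a\vt_j(\xi)\big)\xi+a\big[\vt_j(\xi)\xi-\theta_jsm\big].
\]
The map $\xi\mapsto\vt_j(\xi)\xi$ is Lipschitz on $\R^N$ and sends $sm$
to $\theta_jsm$. Therefore $q\ge c_1|\pi|^2$ on such pairs, with $c_1>0$
independent of $(x,m)$. Lemma \ref{terp}, applied to $q-c_1|\pi|^2$,
gives an antisymmetric $S_*$ with $q_{S_*}\ge c_1|\pi|^2$ everywhere.

It remains to obtain smooth dependence on $(x,m)$. Let
$b=\theta_1A_1m-\theta_2A_2m$; note that $b\cdot m=0$. For any
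antisymmetric $S$,
\[
q_S(P_0)=0,\qquad\n q_S(P_0)=2\big(\theta_2(b-Sm),\,-\theta_1(b-Sm)\big).
\]
So $P_0$ lies in the kernel of $q_S$ if and only if $Sm=b$. In
particular $S_*m=b$ at the point under consideration. At nearby points
we keep $S_*$ fixed and set
\[
S=S_*+|m|^{-2}\big[(b-S_*m)\otimes m-m\otimes(b-S_*m)\big].
\]
This matrix is smooth and antisymmetric, and $Sm=b$. Hence
$q_S(p_1,p_2)=q_S(\pi)$. By continuity,
$q_S(\pi)\ge\frac{c_1}2|\pi|^2$ in a neighborhood of the point. A
partition of unity yields a smooth $S_0$ with
$q_{S_0}\ge\frac{c_1}2|\pi|^2$ at every point.

The left-hand side in Lemma \ref{alg} equals
$\frac12q_{S_0}+\frac12(\omega-\zeta\cdot p)^2$, and
$p_j-\theta_j\omega m=\pi_j-\theta_j(\omega-\zeta\cdot p)m$. The lemma
follows.\qed

\section{Proof of the main results}\label{s:proof}

\subsection{Proof of Theorem \ref{error}}

Let $\cV=\int_\om|\bar\psi(u)-\psi(u^0)|$. Splitting $\om$ according to
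whether $|\vr|<s$, we get $\cV\le Cs+\cF/s$ for all $s>0$. Hence
\[
c\cF\le\cV\le C\cF^{1/2}.
\]
Since $\zeta\cdot n=-\phi(x,n)$ on $\Gamma_t$, the divergence theorem
gives $\int_\om\psi(u^0)\n\cdot\zeta=-c_0P_\phi(\Gamma_t)$. So
\eqref{elem} yields
\begin{equation}\label{compare}
\begin{gathered}
\big|\cE-E_\ep(u)+c_0P_\phi(\Gamma_t)\big|\le C\big(\cV+\ep E_\ep(u)\big),\\
c\cV\le\|u-u^0\|^2\le C\big(\cV+\ep E_\ep(u)\big).
\end{gathered}
\end{equation}
At time $t_0$ these inequalities give $\cE+\cF\le C(\gamma+\ep)$. By
Lemma \ref{gronwall} and Gronwall's lemma,
$|\cE|+\cF\le C(\gamma+\ep)$ on $[t_0,T]$. Thus
$\cV\le C(\gamma+\ep)^{1/2}$. The first line of \eqref{compare} now
shows that $E_\ep(u)\le C$, and the theorem follows from
\eqref{compare}.\qed

\subsection{Proof of Theorem \ref{main}}

Since $\Gamma_t$ is smooth in time, we have, for $t\le t_0^\ep$,
\[
\|u^0(t)-\sgn u_0\|^2+|P_\phi(\Gamma_t)-P_\phi(\Gamma_0)|\le Ct_0^\ep\le\ep.
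\]
So \eqref{gen1} proves \eqref{main1} on $[t^\ep,t_0^\ep]$. By Theorem
\ref{gen}, we may apply Theorem \ref{error} with $t_0=t_0^\ep\le2t^\ep$
and $\gamma\le C\ep^{1/18}$. This gives \eqref{main2}, and the second
estimate in \eqref{main1} on $[t_0^\ep,T]$. The first one follows from
$\|1-|u|\|^2\le4\ep E_\ep(u)$.\qed

\medskip\noindent{\bf Proof of Corollary \ref{conv}.} By \eqref{EL},
\[
\int_\om\ue_1\,\n\cdot((A_1+A_2)\n y)=\int_\om\ue\,\n\cdot(A_2\n y)
\qquad\text{for all }y\in\cD.
\]
The same identity with $u^0$ in place of $\ue$ defines $u_1^0$. We
subtract the two and take $y$ with
$\n\cdot((A_1+A_2)\n y)=\ue_1-u_1^0$. Elliptic regularity gives
$\|\ue_1-u_1^0\|\le C\|\ue-u^0\|$, which tends to $0$ by
\eqref{main1}.\qed

\subsection{Proof of Theorem \ref{gamma}}

For $u\in BV(\om;\{-1,1\})$, the claimed limit equals
$\frac{c_0}2\int_\om\phi^{**}(x,Du)$.

\medskip\noindent{\bf Lower bound.} Let $v^\ep\to u$ in $L^1(\om)$, with
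bounded energy. Then $|u|=1$ almost everywhere, $v^\ep$ is bounded in
$L^4(\om)$, and $\psi(v^\ep)\to\frac{c_0}2u$ in $L^1(\om)$. Let
$\eta\in(0,1)$, and let $\zeta\in C^1_c(\om;\R^N)$ satisfy
$\zeta(x)\cdot\xi\le\phi^{**}(x,\xi)$ for all $x$ and $\xi$.

Since $(\zeta\cdot\xi)^2\le Q(x,\xi)$, Lemma \ref{terp} applies at each
$x_0\in\ombar$ to $\sum_jA_jp_j\cdot p_j-(\zeta\cdot p)^2$. It gives a
matrix $S_*$, which we take to be $0$ if $\zeta(x_0)=0$. The form
\[
\sum_jA_jp_j\cdot p_j-\eta^2(\zeta\cdot p)^2+2\eta^2S_*p_1\cdot p_2
\]
is positive definite at $x_0$, hence near $x_0$. By a partition of
unity, there is a smooth antisymmetric $S$, compactly supported in
$\om$, such that
\[
e\ge\eta\,\omega\,\zeta\cdot p-Sp_1\cdot p_2.
\]
We evaluate this on $v^\ep$ as in \eqref{subst} and integrate. By
\eqref{null}, the last term contributes $O(\sqrt\ep)$. Letting
$\ep\to0$ and then $\eta\to1$, we find
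\[
\liminf_{\ep\to0}E_\ep(v^\ep)\ge-\frac{c_0}2\int_\om u\,\n\cdot\zeta.
\]
In particular $u\in BV(\om)$. The function $\phi^{**}$ is continuous
and is a norm in $\xi$. So the supremum of the right-hand side over the
admissible $\zeta$ is $\frac{c_0}2\int_\om\phi^{**}(x,Du)$; see
\cite{AB}.

\medskip\noindent{\bf Upper bound.} Let $u\in BV(\om;\{-1,1\})$. By
strict approximation and Reshetnyak's continuity theorem \cite{AFP},
$u$ is an $L^1$ limit of smooth functions along which
$\int_\om\phi^{**}(x,\n\,\cdot\,)$ converges to
$\int_\om\phi^{**}(x,Du)$. By the scalar relaxation theorem
\cite[Chapter X]{ET}, each smooth $v$ is an $L^1$ limit of functions
along which $\int_\om\phi(x,\n\,\cdot\,)$ converges to
$\int_\om\phi^{**}(x,\n v)$. Hence there are $v_l\in C^\infty(\ombar)$
with
\[
v_l\to u\ \text{ in }L^1(\om),\qquad
\int_\om\phi(x,\n v_l)\to\int_\om\phi^{**}(x,Du).
\]
Let $\eta\in(0,1)$. By the coarea formula and Sard's theorem, there is
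a regular value $s_l\in(-\eta,\eta)$ of $v_l$ and of
$v_l|_{\partial\om}$ such that
\[
P_\phi(\{v_l=s_l\})\le\frac1{2\eta}\int_\om\phi(x,\n v_l).
\]
By Lemma \ref{profile}, the upper $\Gamma$-limit of $E_\ep$ at
$\sgn(v_l-s_l)$ is at most $c_0P_\phi(\{v_l=s_l\})$. These functions
converge to $u$ in $L^1(\om)$, and the upper $\Gamma$-limit is lower
semicontinuous. We let $l\to\infty$ and then $\eta\to1$.\qed

\end{document}
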